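# A proof of the Serra–Tilli theorem from one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serra and Tilli proved uniform estimates, compactness and an energy inequality for minimizers of De Giorgi's weighted functional, with or without dissipation. For semilinear equations they also proved convergence to a weak solution. We give a short, self-contained proof of all these statements under the original hypotheses. One explicit test function gives the energy inequality when used to change the time variable, and the momentum balance when added to the minimizer. A scalar inequality controls the initial energy, and Fatou's lemma passes to the limit at each fixed time.

## 1. The theorem

Write $L^2=L^2(\mathbb R^n)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and $C_c^\infty=C_c^\infty(\mathbb R^n)$. A prime on a function denotes its time derivative. The hypotheses are those of [ST2].

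**(H1)** The functional $\mathcal W:L^2\to[0,\infty]$ is sequentially weakly lower semicontinuous. It is finite exactly on a Banach space $W$, and the inclusions $C_c^\infty\subset W\subset L^2$ are continuous and dense. It is Gâteaux differentiable on $W$, and for some $\theta\in(0,1)$,
$$\|\nabla\mathcal W(v)\|_{W'}\le C\bigl(1+\mathcal W(v)^\theta\bigr).$$

**(H2)** The functional $\mathcal H$ equals $\frac12B(v,v)$ on $H$ and $+\infty$ on $L^2\setminus H$. Here $B$ is a nonnegative symmetric bilinear form, and $H$ is a Hilbert space with $\|v\|_H^2=\|v\|^2+B(v,v)$. The inclusions $C_c^\infty\subset H\subset L^2$ are continuous and dense.

Thus $\nabla\mathcal H(v)=B(v,\cdot)$ and $\|\nabla\mathcal H(v)\|_{H'}^2\le2\mathcal H(v)$. The non-dissipative case is $B=0$, $H=L^2$.

Both $W$ and $H$ are separable. As usual in weak-* compactness arguments, $L^\infty(\mathbb R_+;W')$ denotes the dual of $L^1(\mathbb R_+;W)$, consisting of essentially bounded weak-* measurable functions. It is the Bochner space when $W$ is reflexive.

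Fix $w_0\in W$ and $w_1\in W\cap H$. Call $u\in H^2_{\rm loc}([0,\infty);L^2)$ *admissible* if $u(0)=w_0$ and $u'(0)=w_1$. For $0<\varepsilon<1$, set
$$F_\varepsilon(u)=\int_0^\infty e^{-t/\varepsilon}\Bigl(\frac{\varepsilon^2}{2}\|u''\|^2+\mathcal W(u)+\varepsilon\mathcal H(u')\Bigr)dt .$$

**Theorem.** *Under (H1) and (H2), $F_\varepsilon$ has an admissible minimizer. For every choice of minimizers $w_\varepsilon$, the following hold.*

**(a) Estimates.** *With $C$ independent of $\varepsilon$, for all $t,\tau\ge0$ and $T\ge\varepsilon$,*
$$\|w_\varepsilon'(t)\|^2\le C,\qquad \|w_\varepsilon(t)\|^2\le C(1+t^2),\qquad \int_\tau^{\tau+T}\mathcal W(w_\varepsilon)\,dt\le CT,$$
$$\int_0^\infty\mathcal H(w_\varepsilon')\,dt\le C,\qquad \|w_\varepsilon''\|_{X}\le C .$$
*Here $X=L^\infty(\mathbb R_+;W')+L^2(\mathbb R_+;H')$ in general, and $X=L^\infty(\mathbb R_+;W')$ if $B=0$.*

**(b) Convergence.** *Every sequence $\varepsilon\downarrow0$ has a subsequence along which, for all $T>0$,*
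$$w_\varepsilon\rightharpoonup w\ \text{ in }H^1(0,T;L^2),\qquad w_\varepsilon'\rightharpoonup w'\ \text{ in }L^2(0,T;H).$$
*The velocity $w':[0,\infty)\to L^2$ is bounded and weakly continuous, $w''\in X$, $w(0)=w_0$ and $w'(0)=w_1$.*

**(c) Energy inequality.** *For every $T\ge0$,*
$$\tfrac12\|w'(T)\|^2+\mathcal W(w(T))+2\int_0^T\mathcal H(w')\,dt\le\tfrac12\|w_1\|^2+\mathcal W(w_0).$$

**(d) The equation.** *Suppose also that*
$$v_j\rightharpoonup v\text{ in }L^2,\quad \sup_j\mathcal W(v_j)<\infty\quad\Longrightarrow\quad\nabla\mathcal W(v_j)\to\nabla\mathcal W(v)\text{ in }\mathcal D'(\mathbb R^n).\tag{C}$$
*Then $w''+\nabla\mathcal W(w)+\nabla\mathcal H(w')=0$ in $\mathcal D'(\mathbb R_+\times\mathbb R^n)$.*

**(e) Semilinear energies.** *Conditions (H1) and (C) hold for*
$$\mathcal W(v)=\frac12\|v\|_{\dot H^m}^2+\sum_{0\le k<m}\frac{\lambda_k}{p_k}\int_{\mathbb R^n}|\nabla^kv|^{p_k}dx\qquad(m>0\text{ real},\ \lambda_k\ge0,\ p_k>1),$$
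*where $W=\{v\in H^m:\nabla^kv\in L^{p_k}\text{ whenever }\lambda_k>0\}$ has its natural norm.*

This contains all three main theorems of [ST2], namely Theorems 2.4, 2.5 and 2.6. We use the numbering of the arXiv version.

## 2. Earlier work and what is new

De Giorgi [DG] conjectured the convergence for the defocusing wave equation. Stefanelli [S] proved a finite-horizon version by time discretization and convexity, without recovering the initial velocity. Serra and Tilli proved the conjecture on the half-line, up to subsequences, in [ST1], and the general theorem in [ST2].

Later work treats source terms [TT1, TT2, MP], nonlinear damping [ABMS] and wave maps [GW]. The proof in [ST2] is the simplest previous proof known to us at this level of generality. The extension [TT2], which allows both general energies and dissipation, follows the same scheme.

Several ingredients below come from [ST1, ST2]: varying the time variable, the exponential averages, the existence argument, and the covering argument for the potential energy. Our two balance laws are time-integrated counterparts of identities in [ST2].

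**The contribution is a simpler proof**, based on three changes.

1. **One test function.** We obtain both balance laws directly from the function $g$ in (3). In [ST2], an inner-variation identity is proved for bounded smooth test functions, using a weighted Poincaré inequality. It is then extended by approximation, localized by a second limit, converted into a monotonicity formula, and integrated (Lemma 3.4 to Theorem 4.8). The Euler–Lagrange equation requires another localization and a separate weak formulation. Our choice of $g$ removes these intermediate steps.

2. **No boundary correction.** To bound the initial energy, [ST2] uses a variation that changes the initial velocity, corrects it, and estimates the resulting remainder. Our variations preserve the data. We use only the inequality $s\le r+(s-r)_+$.

3. **Limits at a fixed time.** One application of Fatou's lemma, inequality (11), handles both the potential energy and the nonlinear force. It replaces the averaging lemma [ST2, Lemma 6.1] and the Aubin–Lions theorem.

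The proof also gives (c) at every time and (d) under the abstract condition (C). It uses no result from the papers just cited.

## 3. Existence of minimizers

Put $q=1/(1-\theta)$. For $v,h\in W$, the function $f(s)=1+\mathcal W(v+sh)$ satisfies $|df/ds|\le C\|h\|_Wf^\theta$. Hence $f^{1-\theta}$ has Lipschitz constant at most $C\|h\|_W$, and
$$\mathcal W(v+sh)\le C_h\bigl(1+\mathcal W(v)+|s|^q\bigr).\tag{1}$$

Let $J_\varepsilon=\varepsilon^{-1}\inf F_\varepsilon$. The competitor $w_0+tw_1$ gives
$$J_\varepsilon\le\int_0^\infty e^{-s}\,\mathcal W(w_0+\varepsilon sw_1)\,ds+\varepsilon\mathcal H(w_1).$$
By (1) and dominated convergence,
$$J_\varepsilon\le C,\qquad \limsup_{\varepsilon\to0}J_\varepsilon\le\mathcal W(w_0).\tag{2}$$

For fixed $\varepsilon$, a minimizing sequence is bounded in every $H^2(0,T;L^2)$. A subsequence converges weakly in all these spaces, so its values and first derivatives converge weakly in $L^2$ at every time. In particular, the limit is admissible.

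The functional $\mathcal H$, like $\mathcal W$, is sequentially weakly lower semicontinuous on $L^2$, because an $L^2$-bounded sequence with bounded $\mathcal H$ is bounded in $H$. Fatou's lemma for these two terms, and weak lower semicontinuity of the term containing $u''$, show that the limit is a minimizer.

## 4. One test function, two balance laws

Fix $\varepsilon$ and a minimizer $u=w_\varepsilon$. Set
$$K=\tfrac12\|u'\|^2,\qquad L=\tfrac{\varepsilon^2}{2}\|u''\|^2+\mathcal W(u)+\varepsilon\mathcal H(u').$$
For $j=1,2$, let $\rho_j(t)=\varepsilon^{-j}t^{j-1}e^{-t/\varepsilon}$ for $t>0$, and $\rho_j(t)=0$ otherwise. These probability densities define the averages
$$A_jf(\tau)=\int_0^\infty\rho_j(t-\tau)f(t)\,dt=\int_0^\infty s^{j-1}e^{-s}f(\tau+\varepsilon s)\,ds .$$
We suppress the dependence of $K$, $L$ and $A_j$ on $\varepsilon$. Note that $A_1L(0)=J_\varepsilon$, and put $M_\varepsilon=A_2L(0)$.

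**Lemma.** *The number $M_\varepsilon$ is finite. For all $T>0$ and $h\in C_c^\infty$,*
$$K(T)+A_2L(T)+2\int_0^T(1-e^{-t/\varepsilon})\,\mathcal H(u')\,dt\le K(0)+M_\varepsilon,\tag{E}$$
$$(u'(T)-w_1,h)+\int_0^T\Bigl(A_2\bigl[\langle\nabla\mathcal W(u),h\rangle\bigr]+A_1\bigl[B(u',h)\bigr]\Bigr)dt=0.\tag{P}$$

*Proof.* Choose $g\in C^{1,1}([0,\infty))$ so that its second derivative cancels the weight up to time $T$:
$$\varepsilon^2e^{-t/\varepsilon}g''=\mathbf 1_{(0,T)},\qquad g(0)=g'(0)=0.\tag{3}$$
Then $g\ge0$, the functions $g'$ and $g''$ are nonnegative and bounded, and $g$ is affine with positive slope after $T$. Integrating $g''$ once and twice gives
$$\varepsilon e^{-t/\varepsilon}g'(t)=\int_0^T\rho_1(t-\tau)\,d\tau,\qquad e^{-t/\varepsilon}g(t)=\int_0^T\rho_2(t-\tau)\,d\tau.\tag{4}$$
In particular,
$$\varepsilon e^{-t/\varepsilon}g'=1-e^{-t/\varepsilon}\ \text{ on }[0,T],\qquad (e^{-t/\varepsilon}g)'=\rho_2(t)-\rho_2(t-T).\tag{5}$$

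*Energy.* For $0\le\delta\le1$, let $\psi(t)=t+\delta g(t)$. This is a $C^{1,1}$ diffeomorphism of $[0,\infty)$ with $\psi(0)=0$ and $\psi'(0)=1$. Therefore $v=u\circ\psi^{-1}$ is admissible, and
$$v'\circ\psi=\frac{u'}{\psi'},\qquad v''\circ\psi=\frac1{(\psi')^2}\Bigl(u''-\frac{\psi''}{\psi'}u'\Bigr).$$
A change of variables gives $F_\varepsilon(v)=\int_0^\infty e^{-\psi/\varepsilon}L_\delta\,dt$, where
$$L_\delta=\psi'\left[\frac{\varepsilon^2}{2(\psi')^4}\Bigl\|u''-\frac{\psi''}{\psi'}u'\Bigr\|^2+\mathcal W(u)+\frac{\varepsilon}{(\psi')^2}\mathcal H(u')\right],\qquad L_0=L.$$

Recall that $\psi'\ge1$, that $g'$ and $g''$ are bounded, and that $\|u'\|$ is bounded on the support of $g''$. Hence $|\partial_\delta L_\delta|\le c(1+L)$, with $c$ independent of $t$ and $\delta$. Since $\psi\ge t$ and $L_\delta\ge0$,
$$Q_\delta:=\frac{e^{-\psi/\varepsilon}L_\delta-e^{-t/\varepsilon}L}{\delta}\le c\,e^{-t/\varepsilon}(1+L).$$
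The right side is integrable, and $\int Q_\delta\ge0$ by minimality. Let $\delta\downarrow0$. By Fatou's lemma, the pointwise limit of $Q_\delta$ is integrable and has nonnegative integral:
$$0\le\int_0^\infty e^{-t/\varepsilon}\Bigl[\Bigl(g'-\frac g\varepsilon\Bigr)L-\varepsilon^2g''K'-2\varepsilon g'\mathcal H(u')-2\varepsilon^2g'\|u''\|^2\Bigr]dt.\tag{6}$$

Every term other than the one containing $gL$ is separately integrable. So $e^{-t/\varepsilon}gL$ is integrable too, and since $g$ grows linearly, $M_\varepsilon<\infty$.

By (3) and (5), the first term in (6) integrates to $M_\varepsilon-A_2L(T)$ and the second to $K(0)-K(T)$. The third contributes at most $-2\int_0^T(1-e^{-t/\varepsilon})\mathcal H(u')\,dt$, and the fourth is nonpositive. This proves (E).

*Momentum.* The competitor $u+\delta gh$ is admissible. For $|\delta|\le1$, (H1) and (1) give
$$|\partial_\delta\mathcal W(u+\delta gh)|\le C_h\,g\,(1+L+g^q).$$
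This is integrable against $e^{-t/\varepsilon}$ because $M_\varepsilon<\infty$. The other two terms of $F_\varepsilon$ are quadratic. We may therefore differentiate at $\delta=0$ under the integral:
$$0=\int_0^\infty e^{-t/\varepsilon}\Bigl[\varepsilon^2g''(u'',h)+g\langle\nabla\mathcal W(u),h\rangle+\varepsilon g'B(u',h)\Bigr]dt.$$
By (3), (4) and Fubini's theorem, this is (P). ∎

## 5. Proof of (a)

Let $r>0$. Integrating $s\le r+(s-r)_+$ against $e^{-s}L(\varepsilon s)\,ds$ gives
$$M_\varepsilon\le rJ_\varepsilon+e^{-r}A_2L(\varepsilon r).$$
Bound the last term by (E) at $T=\varepsilon r$. Since $M_\varepsilon$ is finite, we can absorb it on the left:
$$(1-e^{-r})M_\varepsilon\le rJ_\varepsilon+e^{-r}\bigl(K(0)-K(\varepsilon r)\bigr).\tag{7}$$

Take $r=1$ and use (2) and $K(0)=\frac12\|w_1\|^2$. We obtain $M_\varepsilon\le C$. Now (E), together with $\int_0^\infty e^{-t/\varepsilon}\mathcal H(w_\varepsilon')\,dt\le J_\varepsilon$, yields
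$$\sup_{t\ge0}\bigl(K(t)+A_2L(t)\bigr)+\int_0^\infty\mathcal H(w_\varepsilon')\,dt\le C.\tag{8}$$
This gives the bounds on the velocity and the dissipation. The bound on $\|w_\varepsilon(t)\|$ follows by integration.

From the definition of the averages, $\int_\tau^{\tau+\varepsilon}L\,dt$ is at most $e^2\varepsilon J_\varepsilon$ if $\tau\le\varepsilon$, and at most $e^2\varepsilon A_2L(\tau-\varepsilon)$ if $\tau\ge\varepsilon$. An interval of length $T\ge\varepsilon$ is covered by at most $2T/\varepsilon$ intervals of length $\varepsilon$. Hence $\int_\tau^{\tau+T}\mathcal W(w_\varepsilon)\,dt\le CT$.

Finally, differentiating (P) in $T$ gives
$$w_\varepsilon''=-a_\varepsilon-b_\varepsilon,\qquad a_\varepsilon=A_2[\nabla\mathcal W(w_\varepsilon)],\qquad b_\varepsilon=A_1[\nabla\mathcal H(w_\varepsilon')],$$
where the averages are defined by duality. By (H1), Jensen's inequality and (8),
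$$\|a_\varepsilon(t)\|_{W'}\le C\bigl(1+A_2L(t)\bigr)\le C,\qquad \int_0^\infty\|b_\varepsilon\|_{H'}^2\,dt\le2\int_0^\infty\mathcal H(w_\varepsilon')\,dt\le C.\tag{9}$$
If $B=0$, then $b_\varepsilon=0$. This proves (a).

## 6. Passage to the limit

### Proof of (b)

By (9), for each $h\in C_c^\infty$,
$$|(w_\varepsilon'(t)-w_\varepsilon'(s),h)|\le C_h\bigl(|t-s|+|t-s|^{1/2}\bigr).$$
The velocities are thus equicontinuous as maps into a fixed closed ball of $L^2$ with its weak topology, which is compact and metrizable. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly in that topology. Its limit $p$ is bounded and weakly continuous, and $p(0)=w_1$.

Set $w(t)=w_0+\int_0^tp$. Along this subsequence,
$$w_\varepsilon(t_\varepsilon)\rightharpoonup w(t)\quad\text{and}\quad w_\varepsilon'(t_\varepsilon)\rightharpoonup w'(t)\quad\text{in }L^2\qquad\text{whenever }t_\varepsilon\to t.\tag{10}$$
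By (a), $w_\varepsilon$ is bounded in $H^1(0,T;L^2)$ and $w_\varepsilon'$ is bounded in $L^2(0,T;H)$. Their weak limits are identified by (10). Taking weak-* limit points of $a_\varepsilon$ and $b_\varepsilon$, which exist by (9), shows that $w''\in X$.

### Proof of (c)

Let $G:L^2\to(-\infty,\infty]$ be bounded below and sequentially weakly lower semicontinuous. By (10), $w_\varepsilon(t+\varepsilon s)\rightharpoonup w(t)$ for every $s>0$. Fatou's lemma for the probability measure $se^{-s}ds$ therefore gives
$$G(w(t))\le\liminf_{\varepsilon\to0}A_2[G(w_\varepsilon)](t)\qquad\text{for every }t\ge0.\tag{11}$$

Next we bound the right side of (E). For fixed $r>0$, (10) gives $w_\varepsilon'(\varepsilon r)\rightharpoonup w_1$, so $\liminf K(\varepsilon r)\ge K(0)$. By (7) and (2),
$$\limsup_{\varepsilon\to0}M_\varepsilon\le\frac r{1-e^{-r}}\,\mathcal W(w_0).$$
Letting $r\downarrow0$, we get $\limsup M_\varepsilon\le\mathcal W(w_0)$.

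Now take the lower limit of each term on the left of (E).

- By (10), $\liminf K(T)\ge\frac12\|w'(T)\|^2$.
- By (11) with $G=\mathcal W$, $\liminf A_2L(T)\ge\mathcal W(w(T))$.
- The last term equals $2\int_0^T\mathcal H\bigl((1-e^{-t/\varepsilon})^{1/2}w_\varepsilon'\bigr)dt$. The scalar factor is bounded and tends to $1$ for $t>0$, so the argument of $\mathcal H$ converges weakly to $w'$ in $L^2(0,T;H)$. By convexity, the lower limit is at least $2\int_0^T\mathcal H(w')\,dt$.

Adding these inequalities proves (c).

### Proof of (d)

Fix $h\in C_c^\infty$ and $\eta>0$. Define
$$G(v)=\eta\,\mathcal W(v)+\langle\nabla\mathcal W(v),h\rangle\quad\text{on }W,\qquad G=+\infty\quad\text{on }L^2\setminus W.$$
Since $\theta<1$, we have $G\ge\frac\eta2\mathcal W-C_{\eta,h}$. Thus $G$ is bounded below, and $\mathcal W$ is bounded on each sublevel set of $G$. By (H1) and (C), $G$ is sequentially weakly lower semicontinuous.

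By (c), $w(t)\in W$ for every $t$. So (11) and (8) give
$$\langle\nabla\mathcal W(w(t)),h\rangle\le G(w(t))\le C\eta+\liminf_{\varepsilon\to0}\langle a_\varepsilon(t),h\rangle.$$
Let $\eta\downarrow0$, and then replace $h$ by $-h$. It follows that
$$\langle a_\varepsilon(t),h\rangle\to\langle\nabla\mathcal W(w(t)),h\rangle\qquad\text{for every }t\ge0.$$
This convergence is dominated, by (9).

For the linear term, $B(w_\varepsilon',h)$ is bounded in $L^2(\mathbb R_+)$ by (8). The Cauchy–Schwarz inequality gives
$$\int_0^T\langle b_\varepsilon,h\rangle\,dt=\int_0^\infty e^{-s}\int_{\varepsilon s}^{T+\varepsilon s}B(w_\varepsilon',h)\,dt\,ds=\int_0^TB(w_\varepsilon',h)\,dt+O(\sqrt\varepsilon).$$
Using (b) and (10), we can now pass to the limit in (P):
$$(w'(T)-w_1,h)+\int_0^T\bigl(\langle\nabla\mathcal W(w),h\rangle+B(w',h)\bigr)dt=0\qquad\text{for all }T>0.$$
Differentiating in $T$ gives the equation against test functions $\varphi(t)h(x)$. These span a dense subspace of $C_c^\infty(\mathbb R_+\times\mathbb R^n)$, and each term of the equation is a distribution by (b), (c) and (H1). This proves (d).

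## 7. Proof of (e)

It remains to check the hypotheses for the stated energies. Omit all terms with $\lambda_k=0$.

*Semicontinuity and growth.* The space $W$ identifies with a closed subspace of a product of $H^m$ and spaces $L^{p_k}$, so it is a reflexive Banach space. The functional $\mathcal W$ is convex and continuous on $W$. If $v_j\rightharpoonup v$ in $L^2$ with $\mathcal W(v_j)$ bounded, then $v_j$ is bounded in $W$ and hence converges weakly there. This gives lower semicontinuity.

The derivative is
$$\langle\nabla\mathcal W(v),h\rangle=(v,h)_{\dot H^m}+\sum_k\lambda_k\int|\nabla^kv|^{p_k-2}\nabla^kv\cdot\nabla^kh\,dx.$$
Hölder's inequality gives the bound in (H1) with $\theta=1-1/p$, where $p$ is the largest of $2$ and the $p_k$.

*Condition (C).* For a sequence as above, $v_j\rightharpoonup v$ in $H^m$, which handles the first term of the derivative. For $k<m$, Rellich's theorem gives $\nabla^kv_j\to\nabla^kv$ in $L^2_{\rm loc}$. Thus $|\nabla^kv_j|^{p_k-2}\nabla^kv_j$ converges locally in measure to $|\nabla^kv|^{p_k-2}\nabla^kv$. It is bounded in $L^{p_k/(p_k-1)}$, so it also converges weakly in that space.

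*Density of $C_c^\infty$.* Take an even $\phi\in C_c^\infty$ equal to $1$ near the origin. As $R\to\infty$, the Fourier multipliers $\phi(\xi/R)$ and $\phi(R\xi)$ converge strongly to the identity and to zero, respectively, on every $L^p$ with $1<p<\infty$. So for $v\in W$, the functions $v_R$ defined by
$$\widehat{v_R}(\xi)=\bigl(\phi(\xi/R)-\phi(R\xi)\bigr)\widehat v(\xi)$$
converge to $v$ in $W$.

This multiplier is smooth and compactly supported away from the origin. Therefore $v_R$ and each of its derivatives can be written as a convolution of $\nabla^kv$ with a tensor-valued Schwartz function. They all belong to every $L^{p_k}$, as well as to $L^2$. By the Leibniz rule, $\phi(x/N)v_R\to v_R$ in $W$ as $N\to\infty$.

This completes the proof of the theorem. ∎
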